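\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\RD}{\mathrm{RapDec}(R)}

\begin{document}

\title[A short proof for Falconer's problem in even dimensions]
{A short proof of the $\frac d2+\frac14$ bound for Falconer's distance set problem in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Iosevich, Ou, Wang and Zhang proved that, for even $d$, a compact subset of $\R^d$ of Hausdorff dimension greater than $\frac d2+\frac14$ has a pinned distance set of positive Lebesgue measure. We give a short, self-contained proof, which also covers the plane. Decoupling is replaced by three elementary $L^2$ steps, involving only two intermediate scales.
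\end{abstract}

\maketitle

\section{Introduction}

For a compact set $E\subset\R^d$ and a point $x\in E$, write
\[
\Delta(E)=\{|x-y|:x,y\in E\},\qquad \Delta_x(E)=\{|x-y|:y\in E\}
\]
for the \emph{distance set} and the \emph{pinned distance set}. The problem that goes back to Falconer \cite{F} is to show that, for $d\ge2$, the Lebesgue measure $|\Delta(E)|$ is positive once the Hausdorff dimension $\dim(E)$ exceeds $\frac d2$. This note gives a new proof of the following two theorems. They are due to Du, Iosevich, Ou, Wang and Zhang \cite{DIOWZ} for $d\ge4$, and to Guth, Iosevich, Ou and Wang \cite{GIOW} for $d=2$.

\begin{theorem}\label{main}
If $d\ge2$ is even and $E\subset\R^d$ is compact with $\dim(E)>\frac d2+\frac14$, then $|\Delta(E)|>0$.
\end{theorem}

\begin{theorem}\label{pinned}
Under the same hypotheses, $|\Delta_x(E)|>0$ for some $x\in E$.
\end{theorem}

The second statement contains the first, and it is the one we prove.

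Falconer's own threshold was $\frac d2+\frac12$. Following Mattila's Fourier analytic approach \cite{M}, Wolff \cite{W} and Erdo\u{g}an \cite{Er} reached $\frac d2+\frac13$, and Du and Zhang \cite{DZ} reached $\frac{d^2}{2d-1}$. The proofs in \cite{GIOW,DIOWZ} rest on a refinement of the Bourgain--Demeter decoupling theorem \cite{BD} and on Orponen's radial projection theorem \cite{O}. Among the later results are the thresholds
\[
\begin{cases}
\frac d2+\frac14-\frac1{8d+4}, & d\ge3,\ \text{pinned}\quad\text{(Du--Ou--Ren--Zhang \cite{DORZ})},\\[2pt]
\frac54\text{ without decoupling}, & d=2,\ \text{pinned}\quad\text{(Gan--Liu--Wu \cite{GLW})},\\[2pt]
\frac d2, & d\ge2,\ \text{unpinned}\quad\text{(OpenAI \cite{OAI}; see also \cite{ILLLR,BIY})}.
\end{cases}
\]
The first of these again uses decoupling. The other two split the measure into regular pieces and run an iteration through many scales, steered by a combinatorial analysis of the branching function of each piece. We claim no new threshold. The point of the proof below is that it needs no decoupling, no regularization and no iteration, and that it quotes nothing deeper than Frostman's lemma, Plancherel's theorem and Schur's test.

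Here is the plan. At frequency $R$ we discard a few directions at each pin $x$. For the remaining directions we must show that a weighted $L^2$ extension estimate holds with constant about $R^{-\beta}$, where $\beta=\frac d2-\frac14$. We attach to $x$ two cubes $q\subset Q$, of sides $s\le R^{-1/2}\le\ell$, each found by maximizing an explicit function. We then estimate on $q$, on $Q$, and on the unit ball. On $q$ we use only the decay of the Fourier transform of the sphere. On $Q$ we apply Schur's test to the waves coming from caps of radius $(Rs)^{-1}$, and obtain the constant $R^{-\beta}W(Q)$, where
\[
W(Q)=\ell+\ell^{-d/2}\mu(Q)
\]
and $\mu$ is a Frostman measure. These weights have bounded sum along any tube of radius $\ell$ and mass $O(\ell^{d/2})$, and this gives the estimate on the unit ball.

Several ideas are borrowed. The division into a bad part, estimated in $L^1$, and a good part, estimated in $L^2$, is from \cite{GIOW}. Finding tubes of mass $\ell^{d/2}$ by orthogonal projection is from \cite{DIOWZ}; Lemma \ref{tubes} is a direct substitute for the use made there of \cite{O}. Identity \eqref{liu} is Liu's \cite{L1}, and the estimate on $q$ is a local form of Mattila's \cite{M}. Choosing scales from the mass distribution, and removing bad directions by a Marstrand--Kaufman average, follow Keleti and Shmerkin \cite{KS}. The closest earlier work is the $L^2$ ball inflation of Liu \cite{L2} and Gan--Liu--Wu \cite{GLW}, where good directions are selected at several scales. Similar cutoffs, and almost orthogonality arguments like our Step 3, appear in \cite{OAI,ILLLR,BIY}. What seems to be new is the estimate on $Q$, together with the choice of $s$ and $\ell$. One ball inflation in \cite{GLW} passes from scale $s$ to a scale at most $Rs^2$, the distance at which the waves start to spread. We follow the waves beyond that distance and use their decay. This is why two scales suffice in every even dimension.

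\medskip
\noindent\textbf{Notation.} A small $\epsilon>0$ is fixed throughout. Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\epsilon$ and on the objects fixed at the start of Section \ref{setup}, but not on the frequency $R$. We write $A\lessapprox B$ for $A\lesssim R^{C\epsilon}B$ with $C=C(d)$, and $\RD$ for a quantity that is $O_N(R^{-N})$ for all $N$. We put $e(t)=e^{2\pi it}$, and $\sigma$ is the normalized measure on $S^{d-1}$. For $\om\in S^{d-1}$, $|z\wedge\om|$ is the distance from $z$ to the line $\R\om$, so that
\begin{equation}\label{tri}
|z\wedge\om|\le|z\wedge\om'|+|z|\,|\om\wedge\om'|.
\end{equation}
Finally, $\om_{xy}=\frac{y-x}{|y-x|}$, $Q_\rho(x)$ is the half-open dyadic cube of side $\rho$ containing $x$, and $c_Q$ is the center of a cube $Q$.

\section{Setup and main estimates}\label{setup}

We may assume $E\subset B(0,\frac12)$. Fix $\alpha$ with $\frac d2+\frac14<\alpha<\dim(E)$. Frostman's lemma gives a probability measure $\mu$ on $E$ with $\mu(B(x,\rho))\lesssim\rho^\alpha$ for all $x$ and $\rho$. Choose disjoint compact sets $E_1,E_2\subset E$ of positive measure, and let $\mu_i=\mu|_{E_i}$. For $\nu=\mu$ or $\nu=\mu_1$, and any $N>0$, comparison with a Gaussian gives
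\begin{equation}\label{energy}
\int_{|\xi|\le N}|\hat\nu|^2\,d\xi\lesssim N^d\iint e^{-\pi N^2|x-y|^2}\,d\nu(x)\,d\nu(y)\lesssim N^{d-\alpha}.
\end{equation}

For a finite measure or an integrable function $f$, let $A_xf$ be the average over $U\in O(d)$ of the pushforward of $f$ under $y\mapsto U(y-x)$. Then $\|A_xf\|_1\le\|f\|_1$, and
\begin{equation}\label{radial}
\widehat{A_xf}(\xi)=\cE_r\big(\hat f(r\,\cdot)\big)(x)\quad\text{for }|\xi|=r,
\qquad\text{where}\quad
\cE_rg(x)=\int g(\om)e(rx\cdot\om)\,d\sigma(\om).
\end{equation}
By Plancherel's theorem, for Schwartz functions $f$,
\begin{equation}\label{liu}
\|A_xf\|_2^2=c_d\int_0^\infty\big|\cE_r\big(\hat f(r\,\cdot)\big)(x)\big|^2r^{d-1}\,dr.
\end{equation}

Let $\varphi$ be smooth and radial, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and let $\chi=\varphi-\varphi(4\,\cdot)$. Let $R$ run over all powers of $4$ exceeding a large constant $R_0(\epsilon,d)$, and define $f_R$ by $\hat f_R=\chi(\cdot/R)\hat\mu_1$. Then $\hat f_R$ is supported in $\{R/4\le|\xi|\le2R\}$, and in the sense of distributions $\mu_1$ is $\sum_Rf_R$ plus a Schwartz function.

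In Section \ref{construction} we build, for each $R$ and each $x\in E$, a smooth cutoff $\Psi_x:S^{d-1}\to[0,1]$. The \emph{good part} $f_{R,x}$ of $f_R$ is defined by
\[
\hat f_{R,x}(\xi)=\Psi_x(\xi/|\xi|)\,\hat f_R(\xi).
\]
With $B=B(0,2)$, the two main estimates are as follows.

\begin{proposition}\label{bad}
$\displaystyle\int\|A_x(f_R-f_{R,x})\|_{L^1(B)}\,d\mu_2(x)\lesssim R^{-\epsilon}$.
\end{proposition}

\begin{proposition}\label{good}
$\displaystyle\int\|A_xf_{R,x}\|_2^2\,d\mu(x)\lessapprox R^{\frac d2+\frac14-\alpha}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{pinned} from Propositions \ref{bad} and \ref{good}]
If $\epsilon$ is small enough, the propositions and the Cauchy--Schwarz inequality give $\int\sum_R\|A_xf_R\|_{L^1(B)}\,d\mu_2(x)<\infty$. So for $\mu_2$-almost every $x$ the series $\sum_RA_xf_R$ converges in $L^1(B)$, and $A_x\mu_1$ is absolutely continuous on $B$. This measure is nonzero and is supported in $\{z:|z|\in\Delta_x(E)\}\subset B$. That set therefore has positive volume, and hence $|\Delta_x(E)|>0$.
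\end{proof}

\section{Construction of the good part and Proposition \ref{bad}}\label{construction}

From now on $R$ is fixed, and
\[
\beta=\tfrac d2-\tfrac14,\qquad \lambda=R^{4d^2\epsilon}.
\]

\subsection{Caps and tubes}

For $0<\delta\le1$, let $\Theta_\delta$ be a boundedly overlapping cover of $S^{d-1}$ by caps $\theta=\{\om:|\om-\om_\theta|\le\delta\}$. A function is \emph{adapted} to $\theta$ if it is supported in $\theta$ and its derivatives of order $j$ are $O_j(\delta^{-j})$ for all $j\ge0$. Fix a partition of unity $\{\psi_\theta\}_{\theta\in\Theta_\delta}$ with $\psi_\theta\ge0$ adapted to $\theta$. The letter $\tau$ is reserved for caps in $\Theta_{R^{-1/2}}$. We need the following standard stationary phase bound.

\begin{lemma}\label{beam}
Let $\psi$ be adapted to a cap $\theta$ of radius $\delta\le1$. For $\zeta\in\R^d$ put $L=\delta^{-1}+\delta|\zeta|$. Then for every $N$,
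\[
\Big|\int\psi(\om)e(\zeta\cdot\om)\,d\sigma(\om)\Big|\lesssim_N\Big(\frac\delta L\Big)^{\frac{d-1}2}\Big(1+\frac{|\zeta\wedge\om_\theta|}{L}\Big)^{-N}.
\]
\end{lemma}

\begin{proof}
Suppose first that $|\zeta|\le\delta^{-2}$, so $L\sim\delta^{-1}$. Take $\om_\theta$ as the last basis vector, and write $\zeta=(\zeta',\zeta_d)$ and $\om=(\delta u,\sqrt{1-\delta^2|u|^2})$. The factor $e(\zeta_d\sqrt{1-\delta^2|u|^2})$ has bounded derivatives in $u$ on the cap. The integral is thus $\delta^{d-1}$ times the Fourier transform of a bump function at $-\delta\zeta'$, and the bound follows.

If $|\zeta|>\delta^{-2}$, then $L\sim\delta|\zeta|$. Put $\delta'=|\zeta|^{-1/2}$ and apply the first case to each $\psi\psi_{\theta'}$, $\theta'\in\Theta_{\delta'}$. This bounds the integral by a constant times
\[
|\zeta|^{-\frac{d-1}2}\sum_{\theta'\cap\theta\ne\emptyset}(1+\delta'|\zeta\wedge\om_{\theta'}|)^{-N-d}.
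\]
In each term, \eqref{tri} and $L^{-1}\le\delta'$ give $|\zeta\wedge\om_\theta|/L\le2+\delta'|\zeta\wedge\om_{\theta'}|$. Since $\sum_{\theta'}(1+\delta'|\zeta\wedge\om_{\theta'}|)^{-d}\lesssim1$, we are done.
\end{proof}

In particular $|\hat\sigma(\zeta)|\lesssim(1+|\zeta|)^{-\frac{d-1}2}$. Also, if $\psi$ is adapted to $\tau$, $r\sim R$ and $|z|\le1$, then
\begin{equation}\label{nonstat}
|z\wedge\om_\tau|\gtrsim R^{\epsilon-\frac12}\quad\Longrightarrow\quad\int\psi(\om)e(rz\cdot\om)\,d\sigma(\om)=\RD.
\end{equation}

Let $T_\rho(x,\om)=\{y:|(y-x)\wedge\om|\le\rho\}$. We call $\om$ \emph{light at $x$} if
\[
\mu(T_\rho(x,\om))\le\lambda\rho^{d/2}\quad\text{for all dyadic }\rho\ge R^{-1/2}.
\]

\begin{lemma}\label{tubes}
$(\mu\times\mu)\{(x,y):\om_{xy}\text{ is not light at }x\}\lesssim\lambda^{-\frac1{2d}}\log R$.
\end{lemma}

\begin{proof}
Put $n=\frac d2$, an integer. Fix $\rho\le1$ and let $H$ be the set of pairs in $E\times E$ with $\mu(T_\rho(x,\om_{xy}))>\lambda\rho^n$. It suffices to show $(\mu\times\mu)(H)\lesssim\lambda^{-1/(2d)}$. Let $V$ be a uniformly random $n$-dimensional subspace, with orthogonal projection $\pi_V$, and set
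\[
u_V(p)=\rho^{-n}\mu\{y:|\pi_Vy-p|\le3\rho\},\qquad p\in V.
\]
Let $(x,y)\in H$. With probability $\gtrsim\rho^n$ we have $|\pi_V\om_{xy}|\le\rho$. In that event $\pi_V$ maps $E\cap T_\rho(x,\om_{xy})$ into the closed $2\rho$-ball about $\pi_Vx$. So every $p\in V$ within $\rho$ of $\pi_Vx$ has $u_V(p)>\lambda$, and lies within $3\rho$ of both $\pi_Vx$ and $\pi_Vy$. Expanding $u_V^2$ as an integral over pairs, we get
\[
\mathbb E\int_{\{u_V>\lambda\}}u_V^2\,dp\gtrsim\rho^{-2n}\cdot\rho^n\cdot\rho^n\,(\mu\times\mu)(H)=(\mu\times\mu)(H).
\]
On $V$ we have $|\hat u_V|\lesssim|\hat\mu|\le1$. Hence the frequencies $|\xi|\le N=c\lambda^{1/n}$ contribute at most $\lambda/2$ to $u_V$, if $c$ is small. Where $u_V>\lambda$, the remaining frequencies must contribute at least $u_V/2$. By Plancherel's theorem, polar coordinates and \eqref{energy},
\[
(\mu\times\mu)(H)\lesssim\mathbb E\int_{\xi\in V,\,|\xi|>N}|\hat\mu|^2\sim\int_{\xi\in\R^d,\,|\xi|>N}|\hat\mu(\xi)|^2|\xi|^{n-d}\,d\xi\lesssim N^{n-\alpha}.
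\]
This is enough, because $(\alpha-n)/n>\frac1{2d}$.
\end{proof}

\subsection{The two scales}

For a dyadic cube $P$ of side $\rho$, let $W(P)=\rho+\rho^{-d/2}\mu(P)$. For $x\in E$ we choose two dyadic numbers, taking the smallest in case of a tie:
\begin{align*}
&s=s(x)\ \text{ maximizes }\ \rho^{-\frac{d-1}2}\mu(Q_\rho(x))&&\text{over }\ R^{-1}\le\rho\le R^{-1/2},\\
&\ell=\ell(x)\ \text{ maximizes }\ W(Q_\rho(x))&&\text{over }\ R^{-1/2}\le\rho\le R^{1/2}s.
\end{align*}
Write $q(x)=Q_s(x)$ and $Q(x)=Q_\ell(x)$. The exponent $\frac14$ comes from the next lemma.

\begin{lemma}\label{scales}
For $x\in E$ and dyadic $\rho\in[s,\ell]$,
\[
\rho^{-d/2}\mu(Q_\rho(x))\,(Rs+\rho/s)^{1/2}\lesssim R^{1/4}\,W(Q(x)).
\]
\end{lemma}

\begin{proof}
If $\rho\ge R^{-1/2}$, then $Rs+\rho/s\le2R^{1/2}$, and $\rho^{-d/2}\mu(Q_\rho(x))\le W(Q(x))$ by the choice of $\ell$. If $\rho\le R^{-1/2}$, then $Rs+\rho/s\le2R\rho$. By the choice of $s$, the Frostman bound $\mu(q(x))\lesssim s^{\frac d2+\frac14}$, and $s\ge R^{-1}$, the left side is
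\[
\lesssim R^{1/2}s^{-\frac{d-1}2}\mu(q(x))\lesssim R^{1/2}s^{3/4}\le R^{1/4}\cdot R^{1/2}s.
\]
Finally $R^{1/2}s\le W(Q_{R^{1/2}s}(x))\le W(Q(x))$, by the choice of $\ell$.
\end{proof}

\subsection{Construction of the cutoffs}

The values of $(s,\ell)$ divide $E$ into $O(\log^2R)$ Borel classes. We define $\Psi_x$ on one class $X$ at a time, and suppress $X$ from the notation. The letters $q,q'$ denote dyadic $s$-cubes meeting $X$, and $Q,Q'$ denote dyadic $\ell$-cubes meeting $X$. Put
\[
\delta=(Rs)^{-1}\in[R^{-1/2},1],\qquad w(z)=s+\delta|z|,
\]
and, for $q\subset Q$,
\[
K(z,\om)=(Rw(z))^{-\frac{d-1}2}\Big(1+\frac{|z\wedge\om|}{w(z)}\Big)^{-d},\qquad
\Sigma_q(\om)=\sum_{q'\subset Q}\mu(q')K(c_q-c_{q'},\om).
\]
The function $K$ describes the size of a wave of frequency $R$ coming from a $\delta$-cap centered at $\om$, and $\Sigma_q$ is the sum that will appear in Schur's test. We call $\om$ \emph{good at $x\in X$} if it is light at $x$ and
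\begin{equation}\label{gooddef}
\Sigma_{q(x)}(\om)\le\lambda^2R^{-\beta}W(Q(x)).
\end{equation}
Both conditions are unchanged when $\om$ is replaced by $-\om$.

For a cube $P$, let $\Omega(P)$ be the set of directions that are good at some point of $X\cap P$. Let $\Theta(q)$ consist of the caps $\theta\in\Theta_\delta$ within distance $R^\epsilon\delta$ of $\Omega(q)$. Define
\[
a_q=\sum_{\theta\in\Theta(q)}\psi_\theta,\qquad
b_Q=\sum_{\tau:\ \operatorname{dist}(\tau,\Omega(Q))\le R^{\epsilon-1/2}}\psi_\tau,\qquad
\Psi_x=a_{q(x)}\,b_{Q(x)}.
\]
Since $\delta\ge R^{-1/2}$, the derivatives of $\Psi_x$ of order $j$ are $O_j(R^{j/2})$, and
\begin{equation}\label{one}
\Psi_x=1\ \text{ within distance $R^{\epsilon-1/2}$ of any direction that is good at $x$.}
\end{equation}

\begin{lemma}\label{most}
$(\mu\times\mu)\{(x,y):\om_{xy}\text{ is not good at }x\}\lesssim R^{-d\epsilon}$.
\end{lemma}

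\begin{proof}
Fix $x\in X$, and write $q=q(x)$ and $Q=Q(x)$. Let $Y$ be the set of $y\in E\setminus\{x\}$ such that $\om_{xy}$ is light at $x$. By Lemma \ref{tubes}, Markov's inequality and the value of $\lambda$, it suffices to prove
\begin{equation}\label{average}
\int_Y\Sigma_q(\om_{xy})\,d\mu(y)\lesssim\lambda(\log R)R^{-\beta}W(Q).
\end{equation}

Let $v$ be a unit vector and $t\ge R^{-1/2}$. If the set $\{y\in Y:|v\wedge\om_{xy}|\le t\}$ contains a point $y_0$, then by \eqref{tri} it lies in $T_{2t}(x,\om_{xy_0})$. So its measure is $\lesssim\lambda t^{d/2}$. Given $z\neq0$, use this with $v=z/|z|$ and $t=2^jw(z)/|z|\ge\delta$, and sum over $j\ge0$. If $\max(s,|z|)\sim\rho$, we obtain
\[
\int_YK(z,\om_{xy})\,d\mu(y)\lesssim(Rw(z))^{-\frac{d-1}2}\,\lambda\Big(\frac{w(z)}\rho\Big)^{d/2}\lesssim\lambda(R\rho)^{-d/2}(Rs+\rho/s)^{1/2}.
\]
The same bound is trivial for $z=0$.

Now group the cubes $q'\subset Q$ according to a dyadic $\rho\in[s,\ell]$ with $\max(s,|c_q-c_{q'}|)\sim\rho$. Each group is covered by $O(1)$ cubes $Q_\rho(x')$ with $x'\in X\cap Q$. By Lemma \ref{scales}, it contributes $\lesssim\lambda R^{-d/2}R^{1/4}W(Q)$ to \eqref{average}. There are $O(\log R)$ groups.
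\end{proof}

\subsection{Proof of Proposition \ref{bad}}

Fix $x\in E_2$ and put $m_\tau(\xi)=\chi(\xi/R)\,\big((1-\Psi_x)\psi_\tau\big)(\xi/|\xi|)$. Then
\[
\|A_x(f_R-f_{R,x})\|_{L^1(B)}\le\int\sum_\tau\big\|A_x[\check m_\tau(\cdot-y)]\big\|_{L^1(B)}\,d\mu_1(y).
\]
The function $(1-\Psi_x)\psi_\tau$ is adapted to $\tau$. So if $\om_\tau$ is the last basis vector, $m_\tau(R^{1/2}\xi',R\xi_d)$ has bounded support and bounded derivatives, uniformly in $R$. Hence $\|\check m_\tau\|_1\lesssim1$.

Fix $y\in E_1$. There are $O(R^{(d-1)\epsilon})$ caps $\tau$ contained in the $R^{\epsilon-1/2}$-neighborhood of $\{\pm\om_{xy}\}$. Each contributes $O(1)$ to the sum, and by \eqref{one} each contributes nothing if $\om_{xy}$ is good at $x$. For every other $\tau$ we have $|(x-y)\wedge\om_\tau|\gtrsim R^{\epsilon-1/2}$, since $E_1$ and $E_2$ are separated. For such $\tau$, \eqref{liu} and \eqref{nonstat} give $\|A_x[\check m_\tau(\cdot-y)]\|_2=\RD$. Integrating in $y$ and $x$ and using Lemma \ref{most}, we get the bound $O(R^{(d-1)\epsilon}R^{-d\epsilon})+\RD\lesssim R^{-\epsilon}$. \qed

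\section{Schur's test and Proposition \ref{good}}

It remains to prove the weighted extension estimate.

\begin{lemma}\label{extension}
For $R/4\le r\le2R$ and $g\in L^2(\sigma)$,
\[
\int|\cE_r(\Psi_xg)(x)|^2\,d\mu(x)\lessapprox R^{-\beta}\|g\|_{L^2(\sigma)}^2.
\]
\end{lemma}

Indeed, \eqref{liu}, Lemma \ref{extension} with $g=\hat f_R(r\,\cdot)$, and \eqref{energy} give
\[
\int\|A_xf_{R,x}\|_2^2\,d\mu(x)\lessapprox R^{-\beta}\int|\hat f_R|^2\,d\xi\lesssim R^{d-\alpha-\beta},
\]
which is Proposition \ref{good}.

\subsection{Schur's test}

Let $m$ and $\nu$ be finite positive measures on $\R^d$, with $\nu$ carried by a set $Z$. Then
\begin{equation}\label{schur}
\int\Big|\int h(\xi)e(x\cdot\xi)\,dm(\xi)\Big|^2d\nu(x)\le\Big(\sup_{x\in Z}\int|\check m(x-x')|\,d\nu(x')\Big)\int|h|^2\,dm.
\end{equation}
This is Schur's test for $TT^*$, where $T:L^2(m)\to L^2(\nu)$ is the operator on the left; the kernel of $TT^*$ is $\check m(x-x')$.

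\subsection{Proof of Lemma \ref{extension}}

There are only $O(\log^2R)$ classes, so it suffices to integrate over one class $X$. We write $\cE=\cE_r$.

\medskip
\noindent\emph{Step 1: the cube $q$.} Fix a Schwartz function $\phi$ with $|\phi|\ge1$ on $[-\frac12,\frac12]^d$ and $\hat\phi$ supported in $B(0,\frac18)$. We claim that
\begin{equation}\label{step1}
\int_{X\cap q}|\cE(a_qg)|^2\,d\mu\lessapprox\delta^{-\frac{d-1}2}\mu(q)\sum_{\theta\in\Theta(q)}\int|\phi(v)|^2\,|\cE(\psi_\theta g)(c_q+sv)|^2\,dv.
\end{equation}
Let $u(x)=\phi((x-c_q)/s)\,\cE(a_qg)(x)$. Then $\hat u$ is supported in the shell $\big||\xi|-r\big|\le\frac1{8s}$, on which $|\xi|\sim R$. If $m$ is Lebesgue measure on this shell, the decay of $\hat\sigma$ gives
\[
|\check m(z)|\lesssim R^{d-1}s^{-1}(1+R|z|)^{-\frac{d-1}2}.
\]
For dyadic $\rho\in[R^{-1},s]$, the part of $X\cap q$ in any $\rho$-ball is covered by $O(1)$ cubes $Q_\rho(x')$ with $x'\in X\cap q$. By the choice of $s$, each has mass at most $(\rho/s)^{\frac{d-1}2}\mu(q)$. Summing over $\rho$,
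\[
\sup_{x\in q}\int_{X\cap q}(1+R|x-x'|)^{-\frac{d-1}2}\,d\mu(x')\lesssim(\log R)\,\delta^{\frac{d-1}2}\mu(q).
\]
So by \eqref{schur} with $h=\hat u$, the left side of \eqref{step1} is $\lessapprox R^{d-1}s^{-1}\delta^{\frac{d-1}2}\mu(q)\|u\|_2^2$.

The summand of $u$ coming from $\theta\in\Theta(q)$ has Fourier support in the $R\delta/8$-neighborhood of the dilated cap $r\theta$. These sets have bounded overlap, so
\[
\|u\|_2^2\lesssim s^d\sum_{\theta\in\Theta(q)}\int|\phi(v)|^2\,|\cE(\psi_\theta g)(c_q+sv)|^2\,dv.
\]
Since $(Rs)^{d-1}=\delta^{-(d-1)}$, this proves \eqref{step1}.

\medskip
\noindent\emph{Step 2: the cube $Q$.} We claim that
\begin{equation}\label{step2}
\int_{X\cap Q}|\cE(a_{q(x)}g)(x)|^2\,d\mu(x)\lessapprox R^{-\beta}W(Q)\|g\|_{L^2(\sigma)}^2.
\end{equation}
Fix $\theta\in\Theta_\delta$ and $v\in\R^d$. Let $m$ be the image of $\psi_\theta\,d\sigma$ under $\om\mapsto r\om$. Since $\delta^{-1}+\delta r|z|\sim Rw(z)$, Lemma \ref{beam} gives
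\[
|\check m(z)|\lesssim\delta^{\frac{d-1}2}K(z,\om_\theta).
\]
Let $\nu$ have mass $\mu(q)$ at $c_q+sv$ for each $q\subset Q$ with $\theta\in\Theta(q)$. For each such $q$ there is $\om\in\Omega(q)$ with $|\om-\om_\theta|\lesssim R^\epsilon\delta$. By \eqref{tri} and $\delta|z|\le w(z)$, we have $K(z,\om_\theta)\lessapprox K(z,\om)$ for all $z$. Hence $\Sigma_q(\om_\theta)\lessapprox R^{-\beta}W(Q)$ by \eqref{gooddef}, and \eqref{schur} yields
\[
\sum_{q\subset Q:\ \theta\in\Theta(q)}\mu(q)\,|\cE(\psi_\theta g)(c_q+sv)|^2\lessapprox\delta^{\frac{d-1}2}R^{-\beta}W(Q)\int|g|^2\psi_\theta\,d\sigma.
\]
Sum \eqref{step1} over $q\subset Q$, insert this bound, and use $\sum_\theta\psi_\theta=1$. This proves \eqref{step2}.

\medskip
\noindent\emph{Step 3: the unit ball.} Let $\int_X|F|^2\,d\mu=1$, and put
\[
G_Q(\om)=\int_{X\cap Q}F(x)\,a_{q(x)}(\om)\,e(-rx\cdot\om)\,d\mu(x).
\]
By duality we must show $\|\sum_Qb_QG_Q\|_{L^2(\sigma)}^2\lessapprox R^{-\beta}$, while the dual form of \eqref{step2} gives
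\begin{equation}\label{dual}
\sum_Q\frac{\|G_Q\|_{L^2(\sigma)}^2}{W(Q)}\lessapprox R^{-\beta}.
\end{equation}
Expand
\[
\Big\|\sum_Qb_QG_Q\Big\|_{L^2(\sigma)}^2=\sum_\tau\sum_{Q,Q'}\int\psi_\tau\,b_Qb_{Q'}\,G_Q\overline{G_{Q'}}\,d\sigma.
\]
Only terms in which neither $b_Q$ nor $b_{Q'}$ vanishes identically on $\tau$ matter. Write $Q\sim_\tau Q'$ if this is so and also $|(c_Q-c_{Q'})\wedge\om_\tau|\le R^\epsilon\ell$.

If this last inequality fails, then $|(x'-x)\wedge\om_\tau|\gtrsim R^\epsilon\ell\ge R^{\epsilon-1/2}$ for all $x\in X\cap Q$ and $x'\in X\cap Q'$. Applying \eqref{nonstat} with $\psi=\psi_\tau\Psi_x\Psi_{x'}$ and $z=x'-x$, we see that these terms total $\RD$. In the remaining terms we use
\[
2|G_Q||G_{Q'}|\le\frac{W(Q')}{W(Q)}|G_Q|^2+\frac{W(Q)}{W(Q')}|G_{Q'}|^2.
\]
By symmetry, their total is at most
\[
\sum_Q\sum_\tau\frac{\int\psi_\tau|G_Q|^2\,d\sigma}{W(Q)}\sum_{Q':\,Q'\sim_\tau Q}W(Q').
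\]
In view of \eqref{dual}, it is enough to show that the innermost sum is $\lessapprox1$. If that sum is not empty, then by the definition of $b_Q$ there is a direction $\om$, light at some $x\in Q$, with $|\om-\om_\tau|\lesssim R^{\epsilon-1/2}$. By \eqref{tri}, every $Q'\sim_\tau Q$ lies in a single tube $T=T_\rho(x,\om)$ with $\rho\sim R^\epsilon\ell$. These cubes are disjoint and meet the unit ball, so there are $\lessapprox\ell^{-1}$ of them. Since $\om$ is light at $x$,
\[
\sum_{Q':\,Q'\sim_\tau Q}W(Q')\lessapprox\ell^{-1}\cdot\ell+\ell^{-d/2}\mu(T)\lessapprox1.
\]
This proves Lemma \ref{extension}, and with it Proposition \ref{good} and Theorems \ref{main} and \ref{pinned}. \qed

\section{Further comments}

\subsection{Almost every pin}
The proof gives $|\Delta_x(E)|>0$ for $\mu_2$-almost every $x$. As $\mu$ has no atoms, $E_2$ may be taken to be the part of $E$ in a small closed ball about any point of the support of $\mu$. The conclusion therefore holds for $\mu$-almost every $x$.

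\subsection{The role of parity}
We used that $d$ is even only in Lemma \ref{tubes}, where $\frac d2$ has to be the dimension of a subspace. For odd $d$ that lemma is false without a further hypothesis, by the example in \cite[Section 5.2]{DIOWZ}. If $\mu$ is Lebesgue measure on a ball in a $\frac{d+1}2$-plane, then a $\rho$-tube through two typical points has mass about $\rho^{\frac{d-1}2}$.

\end{document}
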